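\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{plain}
\newtheorem*{theoA}{Theorem \ref{invariance}}
\newtheorem*{theoB}{Theorem \ref{main}}
\newtheorem*{theoC}{Theorem \ref{wrt}}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ps}{\bar\psi}
\allowdisplaybreaks

\begin{document}

\title[Quantum invariants from Heegaard Floer generators]{A topological interpretation of the colored Alexander polynomials and of the Witten--Reshetikhin--Turaev invariants}
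\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $n\geq 2$ we define a weighted count of the $(n-1)$-fold sums of Heegaard Floer generators of a Heegaard diagram. The weights come from Lipshitz's formula for the Maslov index, and the count is invariant under Heegaard moves up to a unit. For any Heegaard diagram of a link in $S^3$, or of a trivalent graph with a balanced coloring, we prove that it gives the $n$-th colored Alexander polynomial. For any Heegaard diagram of an integral homology sphere, we prove that it gives the $SU(2)$ Witten--Reshetikhin--Turaev invariant at $e^{2\pi i/n}$. When $n=2$ the count is the Euler characteristic of Heegaard Floer homology.
\end{abstract}

\section{Introduction}

The Alexander polynomial is both a quantum invariant and a count of intersection points on a Heegaard diagram. The first description puts it in a family: it is the case $n=2$ of the colored Alexander polynomials of Akutsu, Deguchi and Ohtsuki \cite{ADO}, which come from $\mathcal U_q(\mathfrak{sl}(2))$ at $q=e^{\pi i/n}$ and specialize to Kashaev's invariant \cite{MM}. The second description applies to every Heegaard diagram, and it is the one that Heegaard Floer homology categorifies \cite{OS}.

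Viro \cite{Viro} extended the quantum description to trivalent graphs for $n=2$, and Costantino and Murakami \cite{CM} did so for all $n$. Bao \cite{Bao} identified Viro's $\mathfrak{gl}(1|1)$ invariant with the Euler characteristic of the Floer homology of the graph \cite{BaoHF}, and read Viro's vertex weights off a Heegaard diagram when the graph is planar. Her paper points out how little is understood about the topological meaning of the invariants with $n>2$.

In this paper we show that the Heegaard description exists for every $n$. Put $N=n-1$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $H=(\Sigma,\bal,\bbe,\boldsymbol w,\boldsymbol z)$ be a Heegaard diagram, with $d$ curves of each kind, for a colored graph $(G,\lambda)$ in an integral homology sphere $Y$. A \emph{state} is a function $m\colon\bal\cap\bbe\to\mathbb Z_{\geq0}$ with sum $N$ on every curve. Equivalently, it is a sum $\mathbf x^1+\dots+\mathbf x^N$ of Heegaard Floer generators. We study
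\begin{equation}\label{intro}
Z_n(H)=\sum_m\frac{([N]!)^d}{\prod_x[m_x]!}\;
q^{\,2\sum_i\left(M(\mathbf x^i)+A(\mathbf x^i)\right)-\sum_{i<j}\ell(\mathbf x^i,\mathbf x^j)} .
\end{equation}
Here $M$ is the Maslov grading and $A$ is the Alexander grading weighted by the colors. The integer $\ell(\mathbf x,\mathbf y)$ is $2n_{\mathbf y}(D)-2n_{\mathbf x}(D)$, where $D$ is a domain from $\mathbf x$ to $\mathbf y$ and $n_{\mathbf x}$, $n_{\mathbf y}$ are the point measures of \cite{Lip}. The summand depends only on $m$. For $n=2$, \eqref{intro} is the graded Euler characteristic of the Floer complex. We write $\doteq$ for equality up to a factor $q^{P(\lambda)}$, where $P$ is a rational polynomial of degree at most two in the colors, and we put $\{x;k\}=\prod_{j=0}^{k-1}(q^{x-j}-q^{j-x})$.

\begin{theoA}
Up to $\doteq$, the sum $Z_n(H)$ depends only on $(Y,G,\lambda)$. Subdividing an edge of color $\lambda_e$ multiplies it by $\{\lambda_e;N\}$.
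\end{theoA}

\begin{theoB}
Let $G\subset S^3$ be a link, or a trivalent graph without source or sink, with a generic balanced coloring $\lambda$. For every Heegaard diagram $H$ of $G$,
\[
Z_n(H)\doteq\prod_{v}\{\lambda_v;N\}\cdot\ADO_n(G,\lambda),
\]
where $v$ runs over the vertices and $\ADO_n$ is the colored Alexander polynomial.
\end{theoB}

With no graph at all, the same sum computes a semisimple quantum invariant.

\begin{theoC}
For every pointed Heegaard diagram $H$ of an integral homology sphere $Y$, the number $Z_n(H)$ equals the $SU(2)$ Witten--Reshetikhin--Turaev invariant $\tau_n(Y)$ up to a root of unity.
\end{theoC}

So these invariants can be read from the generators and domains of an arbitrary diagram, with no link projection, surgery presentation or framing. For a $(1,1)$-knot, \eqref{intro} is a twisted $N$-th power of the Poincar\'e polynomial of knot Floer homology (Corollary \ref{oneone}).

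Two lines of earlier work are close to ours. The first consists of intersection models in configuration spaces. Ito \cite{Ito} and Anghel \cite{An1,An2} gave such models for the colored Alexander polynomials, and Anghel gave one for $\tau_n$ \cite{An3}. Anghel--Lee \cite{AL} and Anghel--Juh\'asz \cite{AJ} obtained the Jones polynomial from particular Heegaard surfaces. In each case the model is built from a chosen braid or link diagram. The ovals in Section 4 are in the spirit of those in \cite{An2,Bao}.

The second line is Kuperberg's construction \cite{Kup}, which contracts the structure tensors of a Hopf algebra along a \emph{framed} Heegaard diagram; see also \cite{CC}. L\'opez Neumann \cite{LN} extended it to sutured manifolds for involutory Hopf algebras, which covers $n=2$. With van der Veen he derived genus bounds and a Murasugi sum formula for the colored Alexander polynomials by Hopf algebra methods \cite{LNV,LNV2}. We expect $Z_n$ to be a closed form of a Kuperberg-type invariant of the non-involutory Borel subalgebra, but we neither prove nor use this. To our knowledge, formula \eqref{intro} and the role of the Maslov index in it are new.

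Our results have the following limits. We do not categorify $Z_n$ or fix the overall unit. We treat only integral homology spheres. At a vertex we allow only the balanced colorings, which generalize those of \cite{Bao}, and not all the admissible colorings of \cite{CM}.

Section 2 puts the colored Alexander polynomial in a symmetric form. Section 3 defines $Z_n$ and proves its invariance. Sections 4 and 5 prove the two identifications, and Section 6 derives the form \eqref{intro}.

\section{The colored Alexander polynomial of a graph}

\subsection{Notation}
Fix $n\geq2$ and $N=n-1$. For $x\in\mathbb C$ put $q^x=e^{\pi ix/n}$, $\{x\}=q^x-q^{-x}$ and $[x]=\{x\}/\{1\}$. We use symmetric factorials and binomial coefficients. Since $[n]=0$ and $[n-j]=[j]$, we have $\qb Nk=1$ for $0\leq k\leq N$, and $\qb{N+k}k=0$ for $1\leq k\leq N$. For $0\leq k\leq N$ define
\[
g(\lambda,k)=q^{-nk/2}\,\{\lambda;k\}/[k]!.
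\]

\begin{lemma}\label{ident}
For $k+l\leq N$ and $\gamma=\frac{N+k}2-\lambda$ we have
\begin{gather}
\sum_{a+b=k}\frac{q^{\pm\gamma(b-a)}}{[a]!\,[b]!}=g(\lambda,k),\label{binom}\\
g(\lambda,k)\,g(\lambda-k,l)=\qb{k+l}{k}g(\lambda,k+l),\qquad
g(2N-\lambda,N-k)=\frac{g(\lambda,N)}{g(\lambda,k)}.\label{gprod}
\end{gather}
For all nonnegative integers $m_1,\dots,m_r$ and $k$,
\begin{equation}\label{vander}
\sum_{b_1+\dots+b_r=k}q^{\pm\sum_{i<j}(b_im_j-m_ib_j)}\prod_i\qb{m_i}{b_i}=\qb{m_1+\dots+m_r}{k}.
\end{equation}
\end{lemma}

\begin{proof}
By the $q$-binomial theorem, $[k]!$ times the left side of \eqref{binom} is
$\prod_{j=0}^{k-1}(q^{n/2-\lambda+j}+q^{-n/2+\lambda-j})$, and the $j$-th factor is $q^{-n/2}\{\lambda-j\}$. The first identity in \eqref{gprod} is immediate. It implies the second, because $\{n-x\}=\{x\}$ gives $g(2N-\lambda,N-k)=g(\lambda-k,N-k)$. Identity \eqref{vander} is the $q$-Vandermonde identity.
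\end{proof}

\subsection{The definition}
A \emph{graph} is an oriented spatial graph without source or sink whose vertices are bivalent or trivalent. Every component has a vertex, so a link is a graph with bivalent vertices. A trivalent vertex is a \emph{split} or a \emph{merge} according as it has one or two incoming edges. A \emph{balanced coloring} assigns $\lambda_e\in\mathbb C$ to each edge so that at each vertex $v$ the incoming and outgoing colors have the same sum $\lambda_v$. It is \emph{generic} if no $\lambda_e$ is an integer.

We use the unrolled quantum group with the conventions of \cite{CGP}. Thus $K=q^H$, $E^n=F^n=0$, $\Delta E=1\otimes E+E\otimes K$ and $\Delta F=K^{-1}\otimes F+F\otimes1$. The pivotal element is $K^{-N}$, and
\begin{align*}
R&=q^{H\otimes H/2}\sum_{l=0}^N\frac{\{1\}^l}{[l]!}q^{l(l-1)/2}E^l\otimes F^l,\\
R^{-1}&=\sum_{l=0}^N\frac{(-\{1\})^l}{[l]!}q^{-l(l-1)/2}(E^l\otimes F^l)\,q^{-H\otimes H/2}.
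\end{align*}
At a crossing of either sign, $E$ acts on the over strand and $F$ on the under strand. The module $V(\lambda)$ has a basis $u_0,\dots,u_N$ with
\[
Hu_k=(\lambda-2k)u_k,\qquad Fu_k=[k+1]u_{k+1},\qquad Eu_k=[\lambda-k+1]u_{k-1}.
\]
If $\lambda,\mu,\lambda+\mu\notin\mathbb Z$, then $V(\lambda+\mu)$ is a summand of $V(\lambda)\otimes V(\mu)$ of multiplicity one \cite{CGP}. To a split we attach the inclusion with $u_0\mapsto u_0\otimes u_0$, and to a merge the projection with $u_0\otimes u_0\mapsto u_0$.

Let $G\subset S^3$ have a generic balanced coloring. After subdividing an edge, choose a diagram $T$ of $G$ with a bivalent vertex $v_0$ at infinity. Draw it so that the edges point vertically upward at infinity, at the vertices and at the crossings. The Reshetikhin--Turaev functor sends $T$ to a scalar endomorphism $\langle T\rangle$ of $V(\lambda_{v_0})$. The \emph{colored Alexander polynomial} is
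\[
\ADO_n(G,\lambda)=\langle T\rangle/\{\lambda_{v_0};N\}.
\]
This is the invariant of \cite{ADO,CM,GPT}, up to an overall constant and the normalization of the vertex maps.

\subsection{A vertex state sum formula}
Let $T$ be as above, or a closed link diagram with upward crossings. The crossings and vertices cut $T$ into \emph{arcs}. A \emph{flow} is a function $k$ on the arcs that vanishes on the unbounded arcs and has equal incoming and outgoing sums at each crossing and vertex. We use the following local notation.
\begin{itemize}
\item At a crossing $c$ of sign $\epsilon$, the over strand has color $\lambda$ and its flow changes from $a$ to $a-l$. The under strand has color $\mu$ and its flow changes from $b$ to $b+l$. Put $\bar a=a-l/2$ and $\bar b=b+l/2$.
\item At a trivalent vertex $v$, the two parallel branches have colors $\lambda,\mu$ and flows $i,j$, from left to right. Put $\phi_v=(\mu i-\lambda j)/2$. The corner between these branches is the \emph{middle} corner.
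\end{itemize}
There is a unique function $\psi$ on the faces, zero on the unbounded ones, with $k=\psi_{\rm right}-\psi_{\rm left}$ along every arc. At a point of an arc, $\ps$ denotes the mean of $\psi$ over the two adjacent faces. At a trivalent vertex it is the mean over the two faces other than the middle one, and at a crossing it is the mean over all four. Let $\rot(e)\in\mathbb Z$ be the clockwise rotation number of an arc $e$, and put
\[
\rho(k)=\sum_e\rot(e)\,k(e)+\frac14\sum_c\epsilon\, l .
\]

\begin{lemma}\label{flows}
\begin{enumerate}
\item[(i)] At a crossing, $\epsilon l=\psi_{\rm top}+\psi_{\rm bottom}-\psi_{\rm left}-\psi_{\rm right}$. Across the crossing, $\ps$ increases by $\epsilon\bar b$ along the over strand and by $-\epsilon\bar a$ along the under strand.
\item[(ii)] For any numbers $a',b',l'$, with $\bar a'=a'-l'/2$ and $\bar b'=b'+l'/2$,
\begin{align*}
(a'-l')\ps_{\rm out}+l'\ps(c)-a'\ps_{\rm in}&=\epsilon\,\bar a'\bar b&&\text{on the over strand},\\
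b'\ps_{\rm in}+l'\ps(c)-(b'+l')\ps_{\rm out}&=\epsilon\,\bar b'\bar a&&\text{on the under strand}.
\end{align*}
\item[(iii)] If the face $f$ has $c_f$ corners at crossings and $t_f$ middle corners, then
\[
\rho(k)=\sum_f\psi_f\big(\chi(f)-c_f/4-t_f/2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $k=\psi_{\rm right}-\psi_{\rm left}$ on the four arcs. Part (ii) follows from (i), since $\ps(c)=(\ps_{\rm in}+\ps_{\rm out})/2$ on either strand. For (iii), the boundary of a face has a cusp at each top, bottom or middle corner, and is smooth at the other corners. The Umlaufsatz for each bounded face gives
\[
\sum_e\rot(e)k(e)=\sum_f\psi_f\big(\chi(f)-\tfrac12\#\{\text{cusps of }f\}\big).
\]
Now add the first formula of (i), divided by $4$.
\end{proof}

Call a flow \emph{admissible} if it takes values in $\{0,\dots,N\}$ and $l\geq0$ at every crossing. Define
\begin{align}
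W(k)&=\prod_c q^{-nl/2}\{\lambda-a+l;l\}\qb{b+l}{l}\ \prod_{\text{merges}}\frac{g(\lambda,i)\,g(\mu,j)}{g(\lambda+\mu,i+j)},\notag\\
\Psi(k)&=\sum_c\epsilon\,(2\bar a\bar b-\lambda\bar b-\mu\bar a)+\sum_{v\text{ trivalent}}\phi_v+2N\rho(k).\label{Psi}
\end{align}

\begin{prop}\label{statesum}
We have $\langle T\rangle\doteq\sum_kW(k)\,q^{\Psi(k)}$, the sum being over the admissible flows.
\end{prop}

\begin{proof}
Evaluate $T$ on $u_0$ and expand in the bases $(u_k)$. The terms are indexed by the admissible flows. Multiply the coefficient at each crossing and vertex by $q^{S/8}$, where $S$ is the sum of the squares of the outgoing $H$-weights minus that of the incoming ones. These factors cancel in each term.

At a crossing put $h=\lambda-2\bar a$ and $h'=\mu-2\bar b$. The $H$-weights change from $(h-l,h'+l)$ to $(h+l,h'-l)$. For both signs, the $l$-th term of $R^{\epsilon}$ acts as $\frac{\{1\}^l}{[l]!}E^l\otimes F^l$ times $q$ to the power
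\[
\tfrac12\epsilon(hh'+Nl)-\tfrac12nl+\tfrac12l(h'-h).
\]
Here $S/8=l(h-h')/2$, so the modified crossing operator is
\begin{equation}\label{cross}
q^{\epsilon(hh'+Nl)/2}\,q^{-nl/2}\,\frac{\{1\}^l}{[l]!}\,E^l\otimes F^l .
\end{equation}
The matrix coefficient of $\frac{\{1\}^l}{[l]!}E^l\otimes F^l$ is $\{\lambda-a+l;l\}\qb{b+l}l$.

Applying $(\Delta F)^{k}$ to $u_0\otimes u_0$ shows that a split sends $u_k$ to $\sum_{i+j=k}q^{ij-\lambda j}u_i\otimes u_j$. Applying $(\Delta E)^{i+j}$ to $u_i\otimes u_j$ shows that a merge sends it to
\[
q^{\mu i-ij}\,\frac{g(\lambda,i)\,g(\mu,j)}{g(\lambda+\mu,i+j)}\,u_{i+j}.
\]
In these two cases $S/8=\mp(\lambda-2i)(\mu-2j)/4$, and the modified exponent is $\phi_v\mp\lambda\mu/4$.

Finally, an arc $e$ of color $\lambda$ carries $K^{-N\rot(e)}$, which contributes $q^{-N\rot(e)(\lambda-2k(e))}$. The product of all these factors is $W(k)q^{\Psi(k)}$ times a power of $q$ that does not depend on $k$.
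\end{proof}

\section{A state sum on a Heegaard diagram}

\subsection{Heegaard diagrams}
Let $G$ be a graph in an oriented integral homology sphere $Y$, with a balanced coloring $\lambda$. In this section we also allow $G$ to be a single vertex $v$, with $\lambda_v=0$.

A \emph{Heegaard diagram} $H=(\Sigma,\bal,\bbe,\boldsymbol w,\boldsymbol z)$ for $G$ describes a splitting $Y=U_\alpha\cup_\Sigma U_\beta$, with $\Sigma$ oriented as $\partial U_\alpha$. It has a base point $w_v$ for each vertex and a base point $z_e$ for each edge. The $d$ curves of $\bal$ bound disks that cut $U_\alpha$ into balls, one for each vertex $v$. The corresponding component $A_v$ of $\Sigma\setminus\bal$ contains $w_v$ and the points $z_e$ of the edges entering $v$. In the same way, the component $B_v$ of $\Sigma\setminus\bbe$ contains $w_v$ and the points $z_e$ of the edges leaving $v$. The graph is the union of unknotted trees, one in each ball, joining $w_v$ to these points.

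Removing disks around the base points gives a balanced diagram of the exterior of $G$, with one suture for each edge and each vertex. Hence two diagrams for $G$ are related by isotopies, handleslides and (de)stabilizations that avoid the base points \cite[Proposition 2.15]{Juh}.

\subsection{States and their grading}
A \emph{real state} is a function $m\colon\bal\cap\bbe\to\mathbb R$ with sum $N$ on each $\alpha$-curve and each $\beta$-curve. It is a \emph{state} if its values are nonnegative integers. The states are the intersection points of $\prod_i\mathrm{Sym}^N(\alpha_i)$ and $\prod_j\mathrm{Sym}^N(\beta_j)$ in $\mathrm{Sym}^{Nd}(\Sigma)$.

A \emph{domain} $D$ is a real combination of the regions of $\Sigma\setminus(\bal\cup\bbe)$. Its Euler measure $e(D)$ is linear in $D$, and equals $\chi(R)-\frac14\#\{\text{corners}\}$ on a region $R$. Suppose that $D$ has multiplicities $d_1,\dots,d_4$ in the quadrants at $x\in\bal\cap\bbe$, read counterclockwise from a half-edge of $\bal$. Put
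\[
D(x)=\tfrac14(d_1+d_2+d_3+d_4),\qquad(\delta D)_x=d_2+d_4-d_1-d_3,\qquad\langle m,D\rangle=\sum_xm_xD(x).
\]
Thus $\delta D$ is the boundary of the $\alpha$-part of $\partial D$, and it has sum zero on every curve. We say that $D$ \emph{goes from $m$ to $m'$} if $\delta D=m'-m$. Any two real states are joined by a domain, because $H_1(Y)=0$. The kernel of $\delta$ is spanned by the $A_v$ and the $B_v$, because $H_2(Y)=0$.

Give $z_e$ the \emph{charge} $\lambda_e$ and $w_v$ the charge $2N-\lambda_v$. Let $\mathrm{ch}(D)$ be the total charge of $D$, counted with multiplicity.

\begin{lemma}\label{grading}
There is a function $\gr$ on the real states, unique up to a constant, such that
\begin{equation}\label{gr}
\gr(m')-\gr(m)=\langle m+m',D\rangle+Ne(D)-\mathrm{ch}(D)
\end{equation}
whenever $D$ goes from $m$ to $m'$. Its derivative at $m$ in the direction $\delta D$ is
\begin{equation}\label{dgr}
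2\langle m,D\rangle+Ne(D)-\mathrm{ch}(D).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be $A_v$ or $B_v$. It is a planar surface, with $r$ boundary circles, say. Then $e(D)=2-r$, $\langle m,D\rangle=Nr/2$ and $\mathrm{ch}(D)=2N$, so the right side of \eqref{gr} is zero.

It remains to show that the right side of \eqref{gr} is additive under composition of domains. This is equivalent to the symmetry
\begin{equation}\label{sym}
\langle\delta D,D'\rangle=\langle\delta D',D\rangle,
\end{equation}
which goes back to Sarkar \cite{Sar}. The contribution of $x$ to twice the difference of the two sides is
\[
(d_2+d_4)(d_1'+d_3')-(d_1+d_3)(d_2'+d_4').
\]
This is a sum of four terms $d_{\rm even}d'_{\rm odd}-d_{\rm odd}d'_{\rm even}$, one for each half-edge at $x$. The even and odd sides are interchanged between the two ends of an edge of $\bal\cup\bbe$, so these terms cancel in pairs. Formula \eqref{dgr} follows by applying \eqref{gr} to $sD$ and letting $s\to0$.
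\end{proof}

For $N=1$, the first two terms of \eqref{gr} are Lipshitz's formula for the Maslov index \cite{Lip}.

\begin{defn}
Normalize $\gr$ to vanish on some state, if there is one, and put
\[
Z_n(H)=([N]!)^d\sum_{\text{states }m}\frac{q^{2\gr(m)}}{\prod_x[m_x]!}.
\]
\end{defn}

Up to $\doteq$ this does not depend on the normalization. In Section 6 we show that it agrees with \eqref{intro}.

\begin{lemma}\label{bigon}
Let $R$ be a bigon region with corners $x,y$. Consider the states with given values away from $x,y$ and with $m_x+m_y=k$. Let $\bar m$ be the real state with the same values away from $x,y$ and $\bar m_x=\bar m_y=k/2$. Then
\[
2\gr(m)=2\gr(\bar m)\pm\gamma\,(m_y-m_x),\qquad\gamma=\tfrac{N+k}2-\mathrm{ch}(R),
\]
and the sum of $q^{2\gr(m)}/([m_x]![m_y]!)$ over these states is $q^{2\gr(\bar m)}g(\mathrm{ch}(R),k)$.
\end{lemma}

\begin{proof}
We have $\delta R=\pm(y-x)$, $\langle m,R\rangle=k/4$ and $e(R)=1/2$. Apply \eqref{dgr} and \eqref{binom}.
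\end{proof}

\subsection{Invariance}

\begin{theo}\label{invariance}
Up to $\doteq$, the sum $Z_n(H)$ depends only on $(Y,G,\lambda)$. Subdividing an edge of color $\lambda_e$ multiplies it by $\{\lambda_e;N\}$.
\end{theo}

\begin{proof}
\emph{Isotopy.} Suppose that a finger move creates a bigon without base points. Since $g(0,k)=0$ for $k>0$, Lemma \ref{bigon} cancels the states that use its corners. The other states are those of the old diagram.

Let an old domain have multiplicity $p$ in the region crossed by the finger, and $p+r$ and $p+s$ in the two adjacent regions. Giving the bigon multiplicity $p+r+s$ produces a new domain with the same $\delta$. The Euler measure changes by $\frac12\big(p-(p+r)-(p+s)+(p+r+s)\big)=0$. Thus $\gr$ is unchanged.

\smallskip
\emph{Handleslide.} Slide $\beta_1$ over $\beta_2$ to obtain $\beta_1'$. After an isotopy, the band is disjoint from $\bal$. Let $x_1,\dots,x_r$ be the points of $\beta_2\cap\bal$, in order starting from the band. Then $\beta_1'\cap\bal$ consists of a copy of $\beta_1\cap\bal$ and points $x_i'$ next to the $x_i$.

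For a new state write $b_i=m_{x_i'}$, $m_i=m_{x_i}+m_{x_i'}$ and $k=\sum b_i$. Then $k\leq N$, $m_i\leq N$ and $\sum m_i=N+k$. Fix the $m_i$ and all the other values, and let the $b_i$ vary. Let $R_i$ be the thin rectangle with corners $x_i,x_i',x_{i+1},x_{i+1}'$. Up to a sign that does not depend on $i$, adding $\delta R_i$ raises $b_i$ and lowers $b_{i+1}$ by one. By \eqref{dgr}, the derivative of $2\gr$ along $\delta R_i$ is $m_i+m_{i+1}$. Hence
\[
2\gr=\pm\sum_{i<j}(b_im_j-m_ib_j)+\text{constant}.
\]
By \eqref{vander}, the sum over the $b_i$ is a multiple of $\qb{N+k}k$, which vanishes unless $k=0$.

The states with $k=0$ are the old states. An old domain gives a new one by pushing its boundary from $\beta_1$ to $\beta_1'$. This adds thin rectangles and some multiple $j$ of an annulus with four corners, made of the band and a collar of $\beta_2$. So $e(D)$ drops by $j$. The number $D(x)$ rises by $j/2$ at each point of $\beta_2$ and is unchanged at the other old points. Thus $\langle m+m',D\rangle$ rises by $Nj$, and \eqref{gr} is unchanged. Slides of $\alpha$-curves are treated in the same way.

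\smallskip
\emph{Stabilization.} The new point $x$ has $m_x=N$, and its factorial cancels the new factor $[N]!$. If a domain has multiplicity $p$ there, then $\langle m+m',D\rangle$ rises by $2Np$ and $e(D)$ drops by $2p$.

\smallskip
\emph{Subdivision.} Replace $z_e$ by a small $\alpha$-circle and a small $\beta$-circle that meet in two points. Put the new point $w$ in the lens and a point $z$ in each of the other two bigons. A domain with multiplicity $p$ near $z_e$ extends with constant multiplicity, and both $\langle m+m',D\rangle$ and $\mathrm{ch}(D)$ rise by $2Np$. By Lemma \ref{bigon} for the lens and \eqref{gprod}, the sum is multiplied by
\[
[N]!\,g(2N-\lambda_e,N)=[N]!\,g(\lambda_e,N)\doteq\{\lambda_e;N\}.\qedhere
\]
\end{proof}

\section{Relations between $Z_n$ and the colored Alexander polynomial}

\begin{theo}\label{main}
Let $G\subset S^3$ be a graph with a generic balanced coloring $\lambda$. For every Heegaard diagram $H$ of $G$,
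\[
Z_n(H)\doteq\prod_v\{\lambda_v;N\}\cdot\ADO_n(G,\lambda).
\]
\end{theo}

By Theorem \ref{invariance}, it suffices to prove this for one diagram of one subdivision of $G$. We match the two state sums flow by flow.

\subsection{A Heegaard diagram for $G$}
Regard $T$ as a diagram on $S^2$. Put $w_v$ at each vertex and $z_e$ on each edge. Let $\mathsf a_v$ be the tree formed by the half-edges entering $v$, and $\mathsf b_v$ the tree formed by those leaving $v$; their other ends are points $z$. Subdivide so that the following conditions hold.
\begin{itemize}
\item At each crossing the over strand lies in a tree $\mathsf b_v$ and the under strand in a tree $\mathsf a_u$.
\item Each tree contains at most one crossing, and two trees meet in at most one point.
\item The trivalent vertices and $v_0$ are pairwise nonadjacent, and neither their trees nor those of their neighbors contain a crossing.
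\end{itemize}
For $v\neq v_0$, let $\alpha_v$ and $\beta_v$ be the boundaries of thin disk neighborhoods of $\mathsf a_v$ and $\mathsf b_v$. With $U_\alpha$ below the plane, this is a Heegaard diagram $H$ for $G$. For a plane graph it is a subdivided form of the diagram in \cite[Section 4.2]{Bao}.

The intersection points come in \emph{clusters}. There are two points around each $z_e$ and each $w_v$, bounding a bigon, and four around each crossing, bounding a square. The exceptions are $w_{v_0}$ and the two points $z$ next to it, which have no cluster. The remaining regions are the shrunken faces of $T$ and the \emph{cells}, which lie inside exactly one curve. A cell is a rectangle, except that at each trivalent vertex the disk around the two-branched tree contains a hexagon.

Given a state, write its totals on the clusters as $k(z_e)$ at $z_e$, as $N-k(v)$ at $w_v$, and as $l$ at a crossing. The conditions on the curves say exactly that these numbers come from an admissible flow $k$, where $k(v)$ is the total flow through $v$. Let $\bar m(k)$ be the real state with these totals that is constant on each cluster.

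\subsection{Summing over the clusters}

\begin{lemma}\label{clusters}
The states with flow $k$ contribute
\[
\prod_{v\neq v_0}\big([N]!\,g(\lambda_v,N)\big)\cdot W(k)\,q^{2\gr(\bar m(k))}
\]
to $Z_n(H)$.
\end{lemma}

\begin{proof}
We show that $\gr(m)-\gr(\bar m(k))$ is a sum of one term for each cluster, depending only on $k$ and on the values of $m$ in that cluster. For the two-point clusters this is Lemma \ref{bigon}. By that lemma and \eqref{gprod}, summation gives the factor $g(\lambda_e,k(z_e))$ at $z_e$ and the factor $g(\lambda_v,N)/g(\lambda_v,k(v))$ at $w_v$.

Consider a crossing. Write the four values as a matrix $X=(m_{st})$. Its rows correspond to the two sides of the $\beta$-disk and its columns to the two sides of the $\alpha$-disk. Let $r_1,r_2$ be the row sums and $c_1,c_2$ the column sums. Let $Q$ be the square. Let $B$ be the part of the $\beta$-disk between $Q$ and its $z$-end, and $A$ the corresponding part of the $\alpha$-disk. Both $A$ and $B$ are bigons, and we number the sides so that $x_{11}$ is their common corner. For some sign $\eta$,
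\[
\delta Q=\eta(x_{11}+x_{22}-x_{12}-x_{21}),\quad
\delta B=\eta(x_{21}-x_{11}),\quad
\delta A=\eta(x_{12}-x_{11}).
\]
The bigon $B$ contains a point $z$ of charge $\lambda$, and the cluster of that point, of total $a-l$, lies on its sides. The same holds for $A$, with $\mu$ and $b$. By \eqref{dgr}, the derivatives of $\gr$ in the three directions are $l/2$, $\gamma_1-c_2/2$ and $\gamma_2-r_2/2$, where
\[
\gamma_1=\tfrac{N+l}2-(\lambda-a+l),\qquad\gamma_2=\tfrac{N+l}2-(\mu-b).
\]
Integrating, the term of this cluster in $2\gr(m)-2\gr(\bar m(k))$ is
\[
\eta\big(\det X-\gamma_1(r_1-r_2)-\gamma_2(c_1-c_2)\big).
\]
For fixed row and column sums, \eqref{vander} gives
\[
\sum_X\frac{q^{\eta\det X}}{\prod[m_{st}]!}=\frac{[l]!}{[r_1]!\,[r_2]!\,[c_1]!\,[c_2]!}.
\]
By \eqref{binom}, the crossing therefore contributes $[l]!\,g(\lambda-a+l,l)\,g(\mu-b,l)$.

Now group the factors by the trees $\mathsf a_v$, setting aside $g(\lambda_v,N)$. A tree with one branch and no crossing gives $1$. A merge gives $g(\lambda,i)g(\mu,j)/g(\lambda+\mu,i+j)$. By \eqref{gprod}, a tree containing a crossing gives
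\[
\frac{g(\mu,b)\,g(\mu-b,l)}{g(\mu,b+l)}\,[l]!\,g(\lambda-a+l,l)=\qb{b+l}l\,q^{-nl/2}\{\lambda-a+l;l\}.
\]
The product of these is $W(k)$.
\end{proof}

\subsection{The grading of a flow}

\begin{lemma}\label{phase}
We have $2\gr(\bar m(k))-2\gr(\bar m(0))=\Psi(k)$.
\end{lemma}

\begin{proof}
Define a domain $D$ as follows. It equals $\psi$ on the faces. On each rectangular cell, bigon and square it equals the local value of $\ps$. The exception is the disk around the two-branched tree at a trivalent vertex $v$, where $D$ has the constant value $\ps(v)$. Call the two points $z$ in this disk the \emph{tips} of $v$. Note that $D$ vanishes near $v_0$.

Reading off the quadrants, $\delta D$ equals $k(z_e)/2$ at both points of the cluster of $z_e$, and $-k(v)/2$ at both points of the cluster of $w_v$. It takes the same value at the four points of a crossing. That value is $l/4$, since $\delta D$ has sum zero on each curve. So $D$ goes from $\bar m(0)$ to $\bar m(k)$.

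The mean of $D(x)$ over the cluster of a base point or crossing $p$ is $\ps(p)$, except at a tip $z$ of $v$, where it is $(\ps(z)+\ps(v))/2$. Moreover,
\begin{equation}\label{tips}
\ps(v)-\ps(z)=j/2\ \text{ at the left tip},\qquad\ps(v)-\ps(z)=-i/2\ \text{ at the right tip}.
\end{equation}
In \eqref{gr} the terms $2N\ps(v)$ cancel. The two tips of $v$ give the correction $(\frac i2-\lambda)\frac j2-(\frac j2-\mu)\frac i2=\phi_v$. Hence
\[
\gr(\bar m(k))-\gr(\bar m(0))=I+\sum_{v\text{ trivalent}}\phi_v+Ne(D),
\]
where
\[
I=\sum_e\big(k(z_e)-\lambda_e\big)\ps(z_e)+\sum_cl\,\ps(c)-\sum_v\big(k(v)-\lambda_v\big)\ps(v).
\]

We evaluate $I$ twice, grouping its terms first by the trees $\mathsf b_v$ and then by the trees $\mathsf a_v$. A tree with one branch and no crossing gives $0$. A two-branched tree gives $-\phi_v$, by \eqref{tips}. A tree containing a crossing is evaluated by Lemma \ref{flows}(ii), with $a'=a-\lambda$, $b'=b-\mu$ and $l'=l$. Thus
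\[
I=\sum_c\epsilon(\bar a-\lambda)\bar b-\sum_{\text{splits}}\phi_v=\sum_c\epsilon(\bar b-\mu)\bar a-\sum_{\text{merges}}\phi_v .
\]
Adding the two expressions, we see that it only remains to prove $e(D)=\rho(k)$.

Rectangles and squares have Euler measure zero. The bigon at a base point $p$, together with the two corners of faces at $p$, contributes half the difference between the multiplicity of the bigon and $\ps(p)$. This is zero except at the tips. At a trivalent vertex $v$ with tips $z,z'$, the two tips and the hexagon contribute
\[
\tfrac12\big(2\ps(v)-\ps(z)-\ps(z')\big)-\tfrac12\ps(v)=-\tfrac12\psi_{\rm middle}.
\]
What is left is $\sum_f\psi_f(\chi(f)-c_f/4)$. Lemma \ref{flows}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{clusters} and \ref{phase} and Proposition \ref{statesum} give
\[
Z_n(H)\doteq\prod_{v\neq v_0}\{\lambda_v;N\}\cdot\langle T\rangle=\prod_v\{\lambda_v;N\}\cdot\ADO_n(G,\lambda).\qedhere
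\]
\end{proof}

For a knot $K$, take a diagram with one $w$ and one $z$. The theorem then reads $Z_n(H)\doteq\langle T\rangle$, and by continuity this holds for every $\lambda\in\mathbb C$. At $\lambda=N$ the right side is Kashaev's invariant of $K$ up to a root of unity \cite{MM,CM}.

\section{The case of a closed homology sphere}

In this section $G$ is a single vertex, so $H$ is an ordinary pointed Heegaard diagram of $Y$. Let $\tau_n(Y)$ be the $SU(2)$ Witten--Reshetikhin--Turaev invariant defined by the $R$-matrix of Section 2, normalized by $\tau_n(S^3)=1$.

\begin{theo}\label{wrt}
For every pointed Heegaard diagram $H$ of an integral homology sphere $Y$, the number $Z_n(H)$ equals $\tau_n(Y)$ up to a root of unity.
\end{theo}

\subsection{The Hennings invariant}
We recall the invariant of Hennings \cite{Hen} for the restricted quantum group, following \cite[Sections 2 and 4]{BBG}. Let $\mathcal D$ be the algebra generated by $E$, $F$ and $K^{1/2}$, with $K^{2n}=1$. It is a ribbon Hopf algebra with the $R$-matrix and pivotal element of Section 2, where the weights $h$ now lie in $\mathbb Z/4n$. The right integral, twisted by the pivotal element, gives a trace $t$ on $\mathcal D$. For $0\leq a,b\leq N$ and a function $f$ of the weight,
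\[
t\big(F^aE^bf\big)=-\sqrt{2/n}\,([N]!)^2\,\delta_{a,N}\,\delta_{b,N}\cdot\frac1{4n}\sum_{h\in\mathbb Z/4n}f(h).
\]
Suppose that $Y$ is surgery on a framed link $L$ with $p$ components and with linking matrix $\Lambda$ of signature $\sigma$. The universal invariant $J_L$ is obtained from any diagram by multiplying, from right to left along each component, the elements placed at the crossings and extrema. Then
\[
\mathrm{Hen}(Y)=\omega^\sigma\,t^{\otimes p}(J_L),
\]
where $\omega$ is a root of unity depending only on $n$. Chen, Yu and Zhang \cite{CYZ} proved that $\mathrm{Hen}(Y)=|H_1(Y)|\,\tau_n(Y)$ when $H_1(Y)$ is finite. It therefore suffices to compare $Z_n(H)$ with $\mathrm{Hen}(Y)$ for one diagram $H$.

\subsection{A Heegaard diagram for $Y$}
We can take $L$ to be the closure of a pure braid \cite{Lic}, \cite[Chapter 9]{Rol}. Each component then has one maximum and one minimum. So $L$ has a bridge diagram in which the component $L_i$ consists of one overpass, from a point $P_i$ to a point $Q_i$, and one underpass, from $Q_i$ to $P_i$. By adding curls near $P_i$ we make the framing the blackboard framing. We also turn all crossings upward.

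Remove small disks around $P_i$ and $Q_i$ from $S^2$, and attach a tube between them. Close up the underpass to a curve $\alpha_i$ and the overpass to a curve $\beta_i$, using two disjoint lines on the tube. Put $w$ in the unbounded face, and call the result $H$.

This is a Heegaard diagram for $Y$. Indeed, $S^2$ cuts the exterior of $L$ into two handlebodies, and $H$ is obtained by identifying the two annuli into which each boundary torus is cut. This is an integral surgery. Its framing differs from the blackboard framing by an amount determined near $P_i$ and $Q_i$. The amount is zero, because a circle without crossings gives parallel curves $\alpha_i,\beta_i$ and hence $S^1\times S^2$.

The points of $\bal\cap\bbe$ are the crossings of $L$. So a state is a family $l=(l_c)$ of nonnegative integers with sum $N$ on every overpass and every underpass.

\subsection{Proof of Theorem \ref{wrt}}
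Start the word of $L_i$ at $P_i$. In each term of $J_L$, all the powers of $E$ on $L_i$ come before all the powers of $F$. Thus $t^{\otimes p}$ selects exactly the terms indexed by states $l$, and averages them over the weights at the points $P_i$.

Write the weights on the arcs as $-2k$. Then $k$ is a flow with values in $\frac12\mathbb Z$ and with jumps $l$ at the crossings. Fix such a flow $k_l$ with integer values. The average runs over the flows $k_l+s/2$, where $s\in(\mathbb Z/4n)^p$ and $s_i/2$ is added along $L_i$. As in Proposition \ref{statesum}, we may use \eqref{cross} at the crossings, now with all colors zero. We have $\sum_cl_c=Np$ and $\{1\}^Nq^{-nN/2}[N]!=n$. Therefore
\begin{equation}\label{hen}
\mathrm{Hen}(Y)=\omega^\sigma\Big(-\frac{[N]!}{\sqrt{8n}}\Big)^p\sum_l\frac1{\prod_c[l_c]!}\sum_{s\in(\mathbb Z/4n)^p}q^{\Psi(k_l+s/2)},
\end{equation}
where $\Psi(k)=2\sum_c\epsilon\,\bar a\bar b+2N\rho(k)$.

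For any flow $k$ we have $\Psi(k+s/2)=\Psi(k)+s\cdot\nu(k)+\frac12s^T\Lambda s$, with
\[
\nu_i(k)=\sum_{c\text{ on the $i$-th overpass}}\epsilon\,\bar b\ +\sum_{c\text{ on the $i$-th underpass}}\epsilon\,\bar a\ +N\rot(L_i).
\]
Each of the two sums in $\nu_i(k_l)$ is congruent to $N/2$ modulo $\mathbb Z$, so $\nu(k_l)\in\mathbb Z^p$. Since $\Lambda$ is unimodular, $k_l^*=k_l-\frac12\Lambda^{-1}\nu(k_l)$ is one of the flows in the average, and $\nu(k_l^*)=0$. By Milgram's formula \cite[Appendix 4]{MH}, the inner sum in \eqref{hen} is
\[
q^{\Psi(k_l^*)}\sum_{s\in(\mathbb Z/4n)^p}q^{s^T\Lambda s/2}=q^{\Psi(k_l^*)}\,(8n)^{p/2}\,e^{\pi i\sigma/4}.
\]
Hence
\[
\mathrm{Hen}(Y)=(-1)^p\big(\omega e^{\pi i/4}\big)^\sigma\,([N]!)^p\sum_l\frac{q^{\Psi(k_l^*)}}{\prod_c[l_c]!}.
\]
The numbers $\Psi(k_l^*)$ are rational, so the theorem follows from the next lemma.

\begin{lemma}
For any two states, $2\gr(l')-2\gr(l)=\Psi(k^*_{l'})-\Psi(k^*_l)$.
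\end{lemma}

\begin{proof}
Put $k^\pm=k_{l'}^*\pm k_l^*$, and let $\psi$ be the face function of $k^-$. By Lemma \ref{flows}(i),
\[
2\big(\ps(Q_i)-\ps(P_i)\big)=\nu_i(k_{l'}^*)-\nu_i(k_l^*)=0.
\]
Also $k^-(P_i)=k^-(Q_i)$, because $l$ and $l'$ have the same sum on the overpass. So $\psi$ has the same value to the left of $P_i$ as to the left of $Q_i$, and likewise to the right. The two strips of the $i$-th tube join exactly these pairs of faces. Therefore $\psi$ defines a domain $D$ on $\Sigma$.

By Lemma \ref{flows}(i), $D$ goes from $l$ to $l'$. Its charge is zero. Each strip lowers the Euler characteristic by one, so Lemma \ref{flows}(iii) gives $e(D)=\rho(k^-)-2\sum_i\ps(P_i)$. Thus
\[
\gr(l')-\gr(l)=I+N\rho(k^-),\qquad I=\sum_c(l_c+l_c')\,\ps(c)-2N\sum_i\ps(P_i).
\]
Apply Lemma \ref{flows}(ii), with the primed numbers taken from $k^+$. Sum first along the overpasses and then along the underpasses. The sums telescope, and $k^+(P_i)-k^+(Q_i)=2N$. We obtain
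\[
I=\sum_c\epsilon\,\bar a(k^+)\,\bar b(k^-)=\sum_c\epsilon\,\bar b(k^+)\,\bar a(k^-).
\]
The sum of these two expressions is the value of $2\sum_c\epsilon\,\bar a\bar b$ at $k^*_{l'}$ minus its value at $k^*_l$. Since $\rho$ is linear, the lemma follows.
\end{proof}

\section{A concrete correspondence with the Floer gradings}

We return to a general pair $(Y,G)$. A Heegaard Floer generator $\mathbf x$ is a function $\bal\cap\bbe\to\{0,1\}$ with sum one on every curve. For an integral domain $D$ with $\delta D=\mathbf y-\mathbf x$, write $D(w_v)$ and $D(z_e)$ for its multiplicities at the base points. The relative Maslov and Alexander gradings \cite{OS,Lip} are given by
\begin{align*}
M(\mathbf x)-M(\mathbf y)&=\langle\mathbf x+\mathbf y,D\rangle+e(D)-2\sum_vD(w_v)\ \in\mathbb Z,\\
A(\mathbf x)-A(\mathbf y)&=\sum_e\lambda_eD(z_e)-\sum_v\lambda_vD(w_v).
\end{align*}
Put $\ell(\mathbf x,\mathbf y)=2\langle\delta D,D\rangle$. This is symmetric in $\mathbf x$ and $\mathbf y$, and by \eqref{sym} it does not depend on $D$. It is an integer. Indeed, let $D^2$ be the domain with the squared multiplicities. Then $2(\delta D)_xD(x)\equiv\frac12(\delta D^2)_x$ modulo $\mathbb Z$, and $\delta D^2$ has total sum zero.

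\begin{prop}\label{floer}
Every state $m$ is a sum $\mathbf x^1+\dots+\mathbf x^N$ of generators. For any such decomposition,
\[
2\gr(m)=2\sum_i\big(A(\mathbf x^i)-NM(\mathbf x^i)\big)-\sum_{i<j}\ell(\mathbf x^i,\mathbf x^j)+\text{\rm constant}.
\]
Consequently $Z_n(H)$ is given by \eqref{intro}, up to $\doteq$.
\end{prop}

\begin{proof}
A state is an $N$-regular bipartite multigraph whose vertices are the curves. By K\"onig's theorem it is a sum of $N$ perfect matchings.

Fix a generator $\mathbf x^0$ and domains $D_i$ with $\delta D_i=\mathbf x^i-\mathbf x^0$. Then $D=\sum_iD_i$ goes from $N\mathbf x^0$ to $m$. By \eqref{sym},
\[
\langle\delta D,D\rangle=N\sum_i\langle\delta D_i,D_i\rangle-\frac12\sum_{i<j}\ell(\mathbf x^i,\mathbf x^j).
\]
Hence
\[
\langle N\mathbf x^0+m,D\rangle=N\sum_i\langle\mathbf x^0+\mathbf x^i,D_i\rangle-\frac12\sum_{i<j}\ell(\mathbf x^i,\mathbf x^j).
\]
Substituting this in \eqref{gr} gives the formula. The last statement follows from $q^{-2N}=q^2$.
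\end{proof}

In particular, $Z_n(H)$ is a Laurent polynomial in the variables $q^{2\lambda_e}$. For every diagram, its Newton polytope lies in a translate of $N$ times the convex hull of the Alexander gradings of the generators.

A $(1,1)$-knot in $S^3$ has a genus one diagram in which every bigon contains a base point. Its intersection points then form a basis of $\widehat{HFK}$; see \cite{GLV}. Theorem \ref{main} and Proposition \ref{floer} give the following.

\begin{cor}\label{oneone}
Let $K\subset S^3$ be a $(1,1)$-knot, and let $r$ be the rank of $\widehat{HFK}(K)$. Let $(M_i,A_i)$, for $1\leq i\leq r$, be the Maslov and Alexander gradings of a homogeneous basis. There are integers $\ell_{ij}$, independent of $n$, such that for all $n\geq2$
\[
\{\lambda;N\}\,\ADO_n(K,\lambda)\doteq\sum_{m_1+\dots+m_r=N}\frac{[N]!}{[m_1]!\cdots[m_r]!}\;q^{\,2\sum_im_i(M_i+\lambda A_i)-\sum_{i<j}\ell_{ij}m_im_j}.
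\]
\end{cor}

For example, the right-handed trefoil has gradings $(0,1)$, $(-1,0)$ and $(-2,-1)$, with $\ell_{12}=\ell_{23}=0$ and $\ell_{13}=1$. For $n=2$ the sum is $q^{2\lambda}-1+q^{-2\lambda}$, the Alexander polynomial. For $n=3$ and $\lambda=2$ it is $5-q^2$ up to a power of $q$, which is Kashaev's invariant of the trefoil at the third root of unity.

\end{document}
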